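\documentclass{amsart}
\usepackage[hmargin=3.5cm,vmargin=3.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\g}{\gamma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}

\title[Explicit Eigenfunctions for Kinetic Brownian Motion]{Explicit
Eigenfunctions for Kinetic Brownian Motion on Surfaces of Constant Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kolb, Weich and Wolf showed that on an orientable compact surface of constant
curvature each Laplace eigenvalue is the large noise limit of an analytic family
of eigenvalues of the rescaled kinetic Brownian motion, with at least the same
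multiplicity. We give an elementary proof by writing the eigenfunctions as
series whose coefficients come from one contraction on the space of bounded
sequences. The argument also yields an explicit error bound.
\end{abstract}

\maketitle

\section{Introduction}

Kinetic Brownian motion describes a particle that travels at constant speed on
a compact Riemannian manifold $\M$ while its direction diffuses. It is a process
on the sphere bundle $S\M$. On a surface, and after a rescaling of time, it has
the transition semigroup $e^{-tP_\g}$ with
\[
 P_\g=-\g X+\tfrac12\g^2\Delta_\bbS .
\]
Here $X$ is the geodesic vector field, $\Delta_\bbS$ is the non-negative
Laplacian of the fibers, and $\g>0$ measures the noise. For small $\g$ and
negative curvature, Drouot \cite{Dro17} related the spectrum of $\g^{-1}P_\g$ to
the Pollicott--Ruelle resonances. For $\g\to\infty$, Li \cite{Li16} and
Angst--Bailleul--Tardif \cite{ABT15} showed that the position of the particle
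converges in law to a Brownian motion on $\M$. Kolb--Weich--Wolf
\cite[Theorem~1]{KWW22} found a spectral counterpart of the second limit, which
involves the non-negative Laplacian $\Delta_\M$ of the base. We give a short
proof of their theorem in the following quantitative form.

\begin{theorem}\label{thm:main}
Let $\M$ be an orientable compact surface of constant curvature $K$, let $\eta$
be an eigenvalue of $\Delta_\M$ of multiplicity $n$, and put
$r_\eta=\sqrt{9\eta+2|K|}$. There is an analytic function
$\lambda_\eta\colon\,]r_\eta,\infty[\,\to\R$ such that
\[
 \dim\ker\bigl(P_\g-\lambda_\eta(\g)\bigr)\geq n
 \quad\text{and}\quad
 |\lambda_\eta(\g)-\eta|\leq \eta\, r_\eta^2\,\g^{-2}
 \qquad\text{for all }\g>r_\eta .
\]
In particular $\lambda_\eta(\g)\to\eta$ as $\g\to\infty$.
\end{theorem}

As in \cite{KWW22}, nothing is claimed about the remaining spectrum of $P_\g$.

The proof in \cite{KWW22} decomposes $L^2(S\M)$ under a Casimir operator and
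splits its eigenspaces into copies of one module. It then uses elliptic
regularity to obtain a holomorphic family of type (A), and applies Kato's
perturbation theory to second order. An earlier version \cite{KWW19} treats
$K=-1$ through the representations of $SL_2(\R)$ and gives an error
$O(\g^{-1})$ for $\g>2\sqrt{4\eta+6}$. Ren and Tao proved locally uniform
convergence of the whole spectrum and of the resolvent, first on locally
symmetric spaces \cite{RT22a} and then on all closed manifolds \cite{RT22b}.
They use Grushin problems, combined with a Casimir decomposition in the first
paper and with hypoelliptic estimates in the second. Their theorems are much
more general than Theorem~\ref{thm:main}, although they do not assert that the
eigenvalues near $\eta$ form a single analytic branch. The present proof needs
no decomposition of $L^2(S\M)$, no regularity theory on $S\M$ and no resolvents.
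It rests on the structure equations of a surface and on Banach's fixed point
theorem, and it treats all values of $K$ and $\eta$ at once.

In outline, the argument is as follows. From a Laplace eigenfunction $f$ we build
functions $u_k$ on which $\Delta_\bbS$ is diagonal and $X$ is tridiagonal. For
$u=f+\sum_{k\geq1} a_ku_k$, the equation $P_\g u=\lambda u$ becomes a three-term
recurrence for the $a_k$. We take the normalized ratios
$\rho_k=\g k^2a_k/a_{k-1}$ as unknowns. Then $\lambda=\eta\rho_1$, and the
recurrence reads $\rho=\one+\g^{-2}Q(\rho)$ with a bounded quadratic map $Q$ on
$\ell^\infty$. The solution is analytic in $\g^{-2}$, is close to $\one$, and
does not depend on $f$. These three facts give the analyticity, the limit and
the multiplicity.

The individual tools are well known. The raising and lowering operators go back
to Guillemin--Kazhdan \cite{GK80}. The functions they generate from $f$ and the
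constants $c_k$ below also appear in \cite[Section~2.2]{KWW22}, where the
constants are read off from the Casimir operator. Passing to ratios is the
classical continued fraction method for Mathieu's equation
\cite[Chapter~28]{DLMF} and for Fokker--Planck equations
\cite[Chapter~9]{Ris89}. In the plane, the reduction of $P_\g$ to Mathieu's
equation is familiar from the physics of active particles \cite{KDA18}.
Quadratic fixed point equations are an established way to perturb eigenvectors,
see e.g.\ \cite{KKSZ20}. Our contribution is to combine these tools into a direct
proof of Theorem~\ref{thm:main}.

Section~\ref{sec:prelim} fixes the notation, constructs the $u_k$ and solves the
fixed point equation. In Section~\ref{sec:proof} we sum the series.

\section{Preliminaries}\label{sec:prelim}

\subsection{Kinetic Brownian Motion}
Fix an orientation of $\M$, and let $V$ be the vector field on $S\M$ that
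generates the rotation of the fibers, so that $\Delta_\bbS=-V^2$. Inner products
and norms of functions refer to $L^2(S\M)$ with the Liouville measure. Functions
on $\M$ are regarded as functions on $S\M$ that are constant on the fibers. As in
\cite{KWW22}, $P_\g$ acts in the sense of distributions on the domain
$\{u\in L^2(S\M)\mid P_\g u\in L^2(S\M)\}$.

\subsection{Surfaces of Constant Curvature}
We quote the following standard facts, which hold on every closed oriented
surface (see \cite[Section~2]{PSU14}). The vector fields $X$, $V$ and
$X_\perp\coloneqq[X,V]$ preserve the Liouville measure, hence are
skew-symmetric, and they satisfy
\[
 [V,X_\perp]=X,\qquad [X,X_\perp]=-KV .
\]
For $Z_\pm\coloneqq X\pm iX_\perp$ this gives $2X=Z_++Z_-$ and
\begin{equation}\label{eq:Z}
 Z_\pm^*=-Z_\mp,\qquad [V,Z_\pm]=\pm iZ_\pm,\qquad
 Z_\mp Z_\pm=X^2+X_\perp^2\mp iKV .
\end{equation}
We also recall why
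\begin{equation}\label{eq:laplace}
 (X^2+X_\perp^2)f=-\Delta_\M f\qquad\text{for } f\in C^\infty(\M).
\end{equation}
Let $H$ be the Hessian of $f$ and $J$ the rotation by $\pi/2$. At $v\in S\M$ we
have $Xf=df(v)$ and $X_\perp f=-VXf=-df(Jv)$. Both $v$ and $Jv$ are parallel
along the geodesic through $v$, so $X^2f=H(v,v)$ and
\[
 X_\perp^2f=(XV-VX)\bigl(-df(Jv)\bigr)=H(v,v)+V\bigl(H(v,Jv)\bigr)=H(Jv,Jv).
\]
The sum is the trace of $H$, which is \eqref{eq:laplace}.

From now on $K$ is constant and $\eta\geq0$ is an eigenvalue of $\Delta_\M$. We
write
\[
 c_k=\eta-Kk(k+1),\qquad C=\sqrt{\eta+|K|},
\]
so that $|c_k|\leq C^2(k+1)^2$ for $k\geq0$.

\begin{lemma}\label{la:ladder}
Let $f\in C^\infty(\M)$ with $\Delta_\M f=\eta f$, and put
$u_k=Z_+^kf+Z_-^kf$ for $k\geq0$. Then $u_0=2f$, $u_1=2Xf$, and for $k\geq1$
\[
 \Delta_\bbS u_k=k^2u_k,\qquad 2Xu_k=u_{k+1}-c_{k-1}u_{k-1},\qquad
 \|u_k\|\leq 2\,C^kk!\,\|f\| .
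\]
\end{lemma}

\begin{proof}
From $Vf=0$ and \eqref{eq:Z} we get $VZ_\pm^kf=\pm ikZ_\pm^kf$, which gives the
first identity. Next we show that
\begin{equation}\label{eq:down}
 Z_\mp Z_\pm^{k+1}f=-c_kZ_\pm^kf\qquad(k\geq0).
\end{equation}
For $k=0$ this follows from \eqref{eq:Z} and \eqref{eq:laplace}. For $k\geq1$ we
apply $Z_\mp Z_\pm=Z_\pm Z_\mp\mp2iKV$ to $Z_\pm^kf$. By induction the result is
$(-c_{k-1}+2Kk)Z_\pm^kf=-c_kZ_\pm^kf$. The second identity now follows from
$2X=Z_++Z_-$. Finally, pairing \eqref{eq:down} with $Z_\pm^kf$ gives
$\|Z_\pm^{k+1}f\|^2=c_k\|Z_\pm^kf\|^2$, and hence the bound.
\end{proof}

\subsection{A Fixed Point Equation}

\begin{lemma}\label{la:fixed}
On $D=\{z\in\C\mid r_\eta^2|z|<1\}$ there are holomorphic functions
$\rho_1,\rho_2,\dots$, real for real $z$, such that
$|\rho_k(z)-1|\leq r_\eta^2|z|$ and
\begin{equation}\label{eq:fixed}
 \rho_k=1+\frac{z\rho_k}{k^2}
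 \Bigl(2\eta\rho_1-\frac{c_k}{(k+1)^2}\,\rho_{k+1}\Bigr)\qquad(k\geq1).
\end{equation}
\end{lemma}

\begin{proof}
Write \eqref{eq:fixed} as $\rho=F_z(\rho)\coloneqq\one+z\,\rho\cdot L\rho$ in
$\ell^\infty$, where $\one=(1,1,\dots)$ and the product is taken entrywise. The
linear operator $L$ satisfies
\[
 \|L\|\leq\sup_{k\geq1}\Bigl(\frac{2\eta}{k^2}+\frac{|c_k|}{k^2(k+1)^2}\Bigr)
 \leq2\eta+\frac\eta4+\frac{|K|}2=\frac{r_\eta^2}4 .
\]
Put $q=r_\eta^2|z|<1$. For $\rho,\sigma$ in the closed ball of radius $2$ about
$0$ we obtain
\[
 \|F_z(\rho)-\one\|_\infty\leq q,\qquad
 \|F_z(\rho)-F_z(\sigma)\|_\infty\leq q\,\|\rho-\sigma\|_\infty .
\]
Thus $F_z$ is a contraction of this ball. Its fixed point $\rho(z)$ satisfies
$\|F_z^m(\one)-\rho(z)\|_\infty\leq q^{m+1}$ for all $m\geq0$. The case $m=0$ is
the asserted bound. The entries of $F_z^m(\one)$ are polynomials in $z$ with real
coefficients, and they converge locally uniformly on $D$. This gives the
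remaining claims.
\end{proof}

\section{Eigenfunctions of the Kinetic Brownian Motion}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\g>r_\eta$ we evaluate the $\rho_k$ at $z=\g^{-2}$ and define
\[
 \lambda=\lambda_\eta(\g)=\eta\rho_1,\qquad a_0=1,\qquad
 a_k=\frac{\rho_k}{\g k^2}\,a_{k-1}\quad(k\geq1).
\]
By Lemma~\ref{la:fixed}, $\lambda_\eta$ is real-valued and analytic,
$|\lambda_\eta(\g)-\eta|\leq\eta r_\eta^2\g^{-2}$, and
$|a_k|\leq(2/\g)^k/(k!)^2$. The definition of $\lambda$, and \eqref{eq:fixed}
multiplied by $\g a_{k-1}$, give
\begin{equation}\label{eq:rec}
 \lambda=\g c_0a_1,\qquad
 (\g^2k^2-2\lambda)a_k-\g a_{k-1}+\g c_ka_{k+1}=0\quad(k\geq1).
\end{equation}

Now let $f\in\ker(\Delta_\M-\eta)$ and take $u_k$ from Lemma~\ref{la:ladder}.
Since $\|a_ku_k\|\leq2\|f\|(2C/\g)^k/k!$, the smooth functions
$s_N=f+\sum_{k=1}^Na_ku_k$ converge in $L^2(S\M)$ to a function $u$.
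Lemma~\ref{la:ladder} and \eqref{eq:rec} yield
\begin{align*}
 2(P_\g-\lambda)s_N
 &=-\lambda u_0+\sum_{k=1}^N(\g^2k^2-2\lambda)a_ku_k
   -\g\sum_{k=1}^{N+1}a_{k-1}u_k+\g\sum_{k=0}^{N-1}c_ka_{k+1}u_k\\
 &=-\g\,(a_Nu_{N+1}+c_Na_{N+1}u_N).
\end{align*}
The norm of the last expression is $O\bigl((N+1)(2C/\g)^N/N!\bigr)$ and
therefore tends to $0$. Hence $P_\g u=\lambda u$ as distributions, and so $u$
belongs to the domain of $P_\g$ and to $\ker(P_\g-\lambda)$.

Neither $\lambda$ nor the $a_k$ depend on $f$, so $f\mapsto u$ is a linear map
from $\ker(\Delta_\M-\eta)$ to $\ker(P_\g-\lambda)$. For $k\geq1$ the functions
$u_k$ and $f$ lie in different eigenspaces of the symmetric operator
$\Delta_\bbS$, whence $\langle u,f\rangle=\|f\|^2$. The map is therefore
injective, and $\dim\ker(P_\g-\lambda)\geq n$.
\end{proof}

\begin{remark}
The proof shows that $\lambda_\eta$ is a convergent power series in $\g^{-2}$ for
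$\g>r_\eta$. One step of the iteration gives
\[
 \lambda_\eta(\g)=\eta+\frac{\eta(7\eta+2K)}{4\g^2}+O(\g^{-4}),
\]
so the rate $\g^{-2}$ cannot be improved in general. For the eigenvalue $\eta=2$
of the unit sphere we have $c_1=0$. The first equation in \eqref{eq:fixed} then
reads $\rho_1=1+4z\rho_1^2$, and
\[
 \lambda_2(\g)=\frac{\g^2}4\Bigl(1-\sqrt{1-16\g^{-2}}\Bigr).
\]
This function has a branch point at $\g=4$, which is close to our threshold
$r_2=\sqrt{20}\approx4.47$.
\end{remark}

\end{document}
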